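\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,tabularx,tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\md}{\textsc{Metric Dimension}}
\newcommand{\wpack}{\textsc{Word Packing}}
\DeclareMathOperator{\tp}{top}
\newcommand{\taskdef}[3]{\begin{center}\begin{minipage}{0.95\textwidth}
#1\\[2mm]\begin{tabularx}{\textwidth}{@{}lX@{}}
\textbf{Input:} & #2\\ \textbf{Task:} & #3
\end{tabularx}\end{minipage}\end{center}}

\title{\bf A Feedback Vertex Number Dichotomy\\ for Metric Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The metric dimension of a graph is the smallest number of landmarks such that each vertex is identified by its distances to them.
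It can be computed in linear time on trees.
Galby et al.\ [SIAM J.\ Discrete Math.~'23] proved W[1]-hardness with respect to the feedback vertex number, but it remained open whether the problem is polynomial-time solvable when this number is constant.
We answer this question for every value of the constant.
With one feedback vertex the problem is polynomial-time solvable, even with vertex weights.
With two it is NP-complete, even if deleting the two vertices leaves a disjoint union of paths.
The hard instances are $2$-outerplanar and have pathwidth at most three, whereas the best previous pathwidth bound was four.
Our reduction is built on the threshold structure of paths of degree-two vertices that Bentert et al.\ [ISAAC~'18] used for computing betweenness centrality.
\end{abstract}

\section{Introduction}
Locating a vertex of a network from few distance measurements is a basic task in robot navigation~\cite{KRR96} and network verification~\cite{BEE06}.
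It is captured by the \emph{metric dimension}, introduced by Slater~\cite{Sla75} and by Harary and Melter~\cite{HM76}.
A vertex~$s$ \emph{resolves} two vertices if its distances to them differ.
A set of vertices, called \emph{landmarks}, is \emph{resolving} if any two distinct vertices are resolved by one of its members.
This leads to the following problem.
\taskdef{\md}{A connected undirected graph~$G$ and an integer~$k$.}{Decide whether~$G$ has a resolving set of size at most~$k$.}
The problem is NP-complete~\cite{GJ79}.
It is polynomial-time solvable on trees~\cite{KRR96}, on outerplanar graphs~\cite{DPSL17}, and on graphs of constant feedback edge number~\cite{ELW15}.

Hartung and Nichterlein~\cite{HN13} asked about the \emph{feedback vertex number}, the smallest number of vertices whose deletion leaves a forest.
Following the W[1]-hardness for pathwidth due to Bonnet and Purohit~\cite{BP21}, Galby et al.~\cite{GKM23} proved W[1]-hardness for feedback vertex number plus pathwidth.
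They left open whether there is a polynomial-time algorithm for every fixed feedback vertex number.
They also left open the complexity for the deletion distance to disjoint paths, which is a larger parameter.
Tale~\cite{Tal26} recently asked whether the problem is NP-complete when both the pathwidth and the feedback vertex number are constant.

For pathwidth alone, NP-hardness was shown for the value~$24$ by Li and Pilipczuk~\cite{LP22}, for the value five (with treewidth two) by Benoit~\cite{Ben26}, and for the value four by Chakraborty et al.~\cite{COS26}.
All three constructions contain an unbounded number of vertex-disjoint cycles, so their feedback vertex number is unbounded.

Our main result (Theorem~\ref{thm:main}) is that \md{} is polynomial-time solvable for feedback vertex number at most one, and NP-complete on graphs that are two vertex deletions away from a disjoint union of paths.
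This settles the above questions of Galby et al.\ and Tale with the optimal constant, and it lowers the pathwidth bound to three.
Our instances are also $2$-outerplanar.
Hence the algorithm of D\'iaz et al.~\cite{DPSL17} for outerplanar graphs does not extend to even one more layer unless P${}={}$NP.
They had asked for such an extension (see also~\cite{Ben26}).

Our starting point is the treatment of degree-two vertices in the betweenness centrality algorithm of Bentert et al.~\cite{BDKNN18}, in which one threshold describes how a vertex reaches a whole path of such vertices.
We let each landmark control the thresholds on two paths at once, which suffices to encode an NP-hard packing problem.
Section~\ref{sec:overview} explains this and lists the other ideas that we borrow.

\paragraph{Notation.}
Graphs are simple and undirected, and the input graph~$G$ is connected and has~$n\ge2$ vertices.
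We write~$d(x,y)$ for the distance in~$G$ and~$[i,j]$ for~$\{i,\dots,j\}$.
The length of a path is its number of edges, and its \emph{inner} vertices are those other than its ends.
A graph is \emph{$2$-outerplanar} if it has a planar drawing in which, after deleting the vertices of the outer face, all remaining vertices lie on the outer face.

\paragraph{Paper outline.}
Section~\ref{sec:overview} introduces the tools common to both results.
Section~\ref{sec:two} contains the reduction and Section~\ref{sec:one} the algorithm, for which one proof is given in the appendix.
Section~\ref{sec:conclusion} lists open questions.

\section{Overview of the Approach}\label{sec:overview}

\paragraph{Existing approaches.}
Let~$x_0\dots x_q$ be a path whose inner vertices have degree two, and let~$t$ be a vertex that is not one of these inner vertices. Then
\begin{equation}\label{eq:threshold}
d(t,x_i)=\min\{d(t,x_0)+i,\ d(t,x_q)+q-i\}.
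\end{equation}
So~$t$ reaches a prefix of the path through~$x_0$ and a suffix through~$x_q$, and the two parts meet at the index~$(q-d(t,x_0)+d(t,x_q))/2$.
Bentert et al.~\cite{BDKNN18} follow this threshold while~$t$ moves along a second such path, and thereby process a pair of paths in linear time.
For \md{}, the piecewise monotone behavior of distances along such paths was used algorithmically by Eppstein~\cite{Epp15}.

We share several devices with earlier reductions.
Forcing a landmark by two leaves with a common neighbor is standard.
Galby et al.~\cite{GKM23} encode an integer by the position of a landmark, and they use the unchosen leaf as a vertex from which another vertex has to be distinguished.
Benoit~\cite{Ben26} and Chakraborty et al.~\cite{COS26} express constraints by vertices of different gadgets that have equal distances to common terminals.
On the algorithmic side, we follow D\'iaz et al.~\cite{DPSL17} in replacing the definition of a resolving set by requirements that a dynamic program can check.
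Type~2 in Lemma~\ref{lem:types} corresponds to one of their requirements.

\paragraph{Hubs.}
Let~$H\neq\emptyset$ be a set of vertices, called \emph{hubs}, such that~$F:=G-H$ is a forest.
Let~$d_F(s,x)$ be the distance in~$F$; it is~$\infty$ unless~$s$ and~$x$ lie in a common tree of~$F$.
With~$d_H(s,x):=\min_{u\in H}(d(s,u)+d(u,x))$ we have
\[ d(s,x)=\min\{d_F(s,x),\,d_H(s,x)\}. \]

\begin{definition}
The \emph{profile} of a vertex~$x$ is~$(d(u,x))_{u\in H}$.
A vertex~$s$ \emph{sees}~$x$ if~$d_F(s,x)<d_H(s,x)$, that is, if no shortest $s$-$x$-path contains a hub.
Given a set of landmarks, $x$ is \emph{unseen} if no landmark sees it.
\end{definition}

\begin{observation}\label{obs:see}
(i) If~$s$ sees~$x$, then~$s$ sees every vertex of the $s$-$x$-path in~$F$.

(ii) Let~$x$ and~$y$ have the same profile. Then~$s$ fails to resolve them if and only if either~$s$ sees neither of them, or~$s$ sees both and~$d_F(s,x)=d_F(s,y)$.
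\end{observation}
\begin{proof}
In~(i), the path in~$F$ is the only shortest $s$-$x$-path, so each of its prefixes is the only shortest path between its ends.
Part~(ii) follows from~$d_H(s,x)=d_H(s,y)$.
\end{proof}

\paragraph{Outline of the proofs.}
By Observation~\ref{obs:see}, the vertices left unseen by a resolving set have distinct profiles.
With two hubs, we arrange that the unseen vertices form intervals between two thresholds.
Distinctness of profiles then means that certain intervals are disjoint, and this is NP-hard to achieve.
With one hub, the unseen vertices form a single shortest path, which can be guessed.
We show that all remaining requirements can be certified by storing a constant number of landmarks at each vertex of~$F$.

\section{Dealing with Two Hubs}\label{sec:two}
The goal of this section is the following.

\begin{proposition}\label{prop:hard}
\md{} is NP-hard on graphs~$G$ having two vertices~$u,v$ such that~$G-\{u,v\}$ is a disjoint union of paths.
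\end{proposition}

\subsection{Packing words}
Fix an integer~$D\ge2$.
A \emph{timing} of a word~$c_1\dots c_r$ is a sequence~$z_0,\dots,z_r\in[0,D]$ with~$z_0=0$ and~$z_r=D$; it need not be monotone.
Under this timing, the $i$-th letter \emph{occupies} the \emph{cells}~$(c_i,t)$ for all integers~$t$ with~$z_{i-1}<t<z_i$.
A \emph{packing} of a list of words consists of a timing for each word such that no cell is occupied twice, whether within one word or by two words.
\taskdef{\wpack}{An integer~$D\ge2$ and a list of nonempty words in which no two consecutive letters are equal. Letters are positive integers, and all numbers are given in unary.}{Decide whether the list has a packing.}

\begin{lemma}\label{lem:words}
\wpack{} is NP-hard.
\end{lemma}
\begin{proof}
Satisfiability is NP-hard for formulas in which each clause consists of one to three distinct literals that are all positive or all negative (\textsc{Monotone 3-Sat}, see~\cite[LO2]{GJ79}).
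Let the clauses be~$C_1,\dots,C_M$, of which exactly the first~$M^+$ are positive, and let~$D:=4M$.
The letters are the literals and two symbols~$\sharp$ and~$\flat$, numbered consecutively from one.
The list consists of
\begin{itemize}
\item the one-letter words~$\sharp$ and~$\flat$,
\item the word~$x\bar x$ for each variable~$x$, and
\item for each clause~$C_j$, the word formed by~$4j-4$ letters alternating between~$\sharp$ and~$\flat$, then the literals of~$C_j$, and then~$D-4j$ letters alternating between~$\sharp$ and~$\flat$.
\end{itemize}

Given a satisfying assignment, give~$x\bar x$ the timing~$(0,0,D)$ if~$x$ is true and~$(0,D,D)$ otherwise.
These words then occupy no cell of a true literal.
In the word of~$C_j$, let the timing increase by one at each~$\sharp$ and~$\flat$, by four at one true literal, and by zero at the other literals.
This word occupies only cells~$(\lambda,t)$ with~$\lambda$ a true literal and~$4j-4<t<4j$.
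Thus we have a packing.

Conversely, consider a packing, and let~$(0,z_x,D)$ be the timing of~$x\bar x$.
Set~$x$ to true if and only if~$z_x\le4M^+$.
The one-letter words occupy all cells~$(\sharp,t)$ and~$(\flat,t)$ with~$0<t<D$.
So in the word of~$C_j$ the timing increases by at most one at each~$\sharp$ and~$\flat$.
It is therefore at most~$4j-4$ just before the literals and at least~$4j$ just after them.
At most two of its entries lie between two literals, so some~$t\in[4j-3,4j-1]$ differs from these entries.
Hence some literal~$\lambda$ of~$C_j$ occupies~$(\lambda,t)$, and the word of its variable does not occupy this cell.
If~$\lambda=x$, then~$z_x\le t<4j\le4M^+$.
If~$\lambda=\bar x$, then~$z_x\ge t>4j-4\ge4M^+$.
In both cases~$C_j$ is satisfied.
\end{proof}

\subsection{Encoding words by paths}
Given an instance of \wpack{}, we construct a graph~$G$ with hubs~$u$ and~$v$.
Attach two leaves to each hub, and join the hubs by a \emph{base path} of length~$D$.
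For each word~$c_1\dots c_r$ add a path, called its \emph{chain}, that runs from a vertex~$e$ to a vertex~$f$ and contains, in this order, the \emph{ports}
\[ e,\ b_0,\ a_0,\ b_1,\ a_1,\ \dots,\ b_r,\ a_r,\ f. \]
Make~$e$ and all~$a_i$ adjacent to~$u$, and make~$f$ and all~$b_i$ adjacent to~$v$ (see Figure~\ref{fig:chain}).
The subpaths between consecutive ports are the \emph{segments}.
The \emph{offset} of a segment of length~$\ell$ is~$o:=(\ell+2-D)/2$, and the lengths are as follows.
\begin{center}
\begin{tabular}{llll}
\hline
segment & ends & length & offset\\\hline
$P_i$ for $i\in[0,r]$ & $b_i,\ a_i$ & $D+2$ & $2$\\
$Q_i$ for $i\in[1,r]$ & $a_{i-1},\ b_i$ & $D+2+2c_i$ & $2+c_i$\\
$Q_0$ & $e,\ b_0$ & $D+1$ & $3/2$\\
$Q_{r+1}$ & $a_r,\ f$ & $D+1$ & $3/2$\\\hline
\end{tabular}
\end{center}
Finally, let~$k:=2+\sum(r+1)$, where the sum ranges over all words.

\begin{figure}[t]
\centering
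\begin{tikzpicture}[port/.style={circle,fill,inner sep=1.6pt},
 lm/.style={rectangle,draw,fill=white,inner sep=2.4pt},font=\small]
\coordinate (u) at (6.3,2.3); \coordinate (v) at (6.3,-2.3);
\foreach \x in {0,2.9,6.9,11.3} {\draw[black!45] (\x,0) .. controls (\x,1.6) .. (u);}
\foreach \x in {1.3,5.3,9.7,12.6} {\draw[black!45] (\x,0) .. controls (\x,-1.6) .. (v);}
\draw[black!25,line width=7pt] (3.6,0)--(4.1,0) (8.3,0)--(8.8,0);
\draw[thick] (0,0)--(12.6,0);
\node[port,label=above:$u$] at (u) {}; \node[port,label=below:$v$] at (v) {};
\foreach \x/\n in {0/e,2.9/a_0,6.9/a_1,11.3/a_2} {\node[port,label=below:$\n$] at (\x,0) {};}
\foreach \x/\n in {1.3/b_0,5.3/b_1,9.7/b_2,12.6/f} {\node[port,label=above:$\n$] at (\x,0) {};}
\foreach \x/\n in {1.7/s_0,6.1/s_1,10.9/s_2} {\node[lm,label=below:$\n$] at (\x,0) {};}
\foreach \x/\n in {0.65/Q_0,2.1/P_0,4.1/Q_1,6.1/P_1,8.3/Q_2,10.5/P_2,11.95/Q_3} {\node at (\x,0.5) {$\n$};}
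\end{tikzpicture}
\caption{The chain of a word with two letters. Squares are landmarks, and unseen vertices are shaded. Moving~$s_1$ lengthens one shaded interval and shortens the other. The base path and the leaves are omitted.}
\label{fig:chain}
\end{figure}

Every $u$-$v$-path other than the base path contains a whole segment, so~$d(u,v)=D$.
Similarly, a port has distance~$D+1$ from the hub to which it is not adjacent.
In a segment of offset~$o$, we give the vertices the \emph{levels}~$1-o,\,2-o,\dots,D+o-1$, starting at the port adjacent to~$u$.
Levels are integers, except in~$Q_0$ and~$Q_{r+1}$, where they run from~$-1/2$ to~$D+1/2$.
By~\eqref{eq:threshold}, the vertex~$x$ of level~$\tau$ satisfies
\begin{equation}\label{eq:profile}
d(u,x)=o+\min\{\tau,\,2D-\tau\},\qquad d(v,x)=o+\min\{D-\tau,\,D+\tau\}.
\end{equation}
Thus~$d(u,x)-d(v,x)$ equals~$-D$ if~$\tau\le0$, equals~$D$ if~$\tau\ge D$, and equals~$2\tau-D$ if~$0<\tau<D$.
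In the last case we call~$x$ \emph{central}.
The profile of a central vertex sums to~$D+2o$, while profiles on the base path sum to~$D$.
The leaves have the profiles~$(1,D+1)$ and~$(D+1,1)$.
This gives the following.

\begin{observation}\label{obs:central}
The vertices that share the profile of a central vertex are exactly the central vertices of the same offset and level.
\end{observation}

Exchanging~$u$ with~$v$ and reversing all words and chains yields a graph of the same form, with level~$\tau$ replaced by~$D-\tau$.
This is the symmetry used below.
We now compute the thresholds.
The inner vertices of~$P_i$ are exactly those with levels in~$[0,D]$.

\begin{lemma}\label{lem:view}
Let~$z\in[0,D]$ and let~$s$ be the vertex of level~$D-z$ in~$P_i$.
Then~$s$ sees exactly the vertices of~$P_i$, the vertices of~$Q_{i+1}$ of level less than~$z+1$, and the vertices of~$Q_i$ of level greater than~$z-1$.
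\end{lemma}
\begin{proof}
We have~$d(s,u)=D-z+2$ and~$d(s,v)=z+2$.
Let~$o$ be the offset of~$Q_{i+1}$ and let~$x$ be its vertex of level~$\tau$.
Then~$d_F(s,x)=(D-z+1)+(\tau+o-1)=D-z+o+\tau$.
By~\eqref{eq:profile} and~$|d(s,u)-d(s,v)|\le D$,
\[ d_H(s,x)=\min\{D-z+2+o+\tau,\ \ z+2+o+D-\tau\}. \]
The first term always exceeds~$d_F(s,x)$, and the second does so if and only if~$\tau<z+1$.
The statement for~$Q_i$ is symmetric.
In particular~$s$ sees~$a_i$ and~$b_i$.
It sees neither~$b_{i+1}$ (if~$i<r$), whose level in~$Q_{i+1}$ is at least~$D+2$, nor, symmetrically,~$a_{i-1}$ (if~$i>0$).
Observation~\ref{obs:see}(i) completes the proof.
\end{proof}

\subsection{Resolving sets and packings}
A set of landmarks is \emph{regular} if it arises from a timing of each word as follows.
It contains one leaf at each hub.
For a word with timing~$z_0,\dots,z_r$ and each~$i\in[0,r]$, it contains the vertex~$s_i$ of level~$D-z_i$ in~$P_i$.
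It contains nothing else, so its size is~$k$.

\begin{lemma}\label{lem:regular}
Every resolving set~$S$ of size at most~$k$ is regular.
\end{lemma}
\begin{proof}
Call the ports~$a_i$ and~$b_i$ \emph{main ports}; there are~$2(k-2)$ of them.
Suppose that a vertex~$s$ sees a main port~$p$, say one adjacent to~$u$, and that the $s$-$p$-path in~$F$ contains another port.
Let~$p'$ be the last such port and let~$\ell$ be the length of the segment between~$p'$ and~$p$. Then
\[ d_F(s,p')+\ell=d_F(s,p)<d(s,u)+1\le d_F(s,p')+D+2. \]
Hence~$\ell=D+1$, so~$p'\in\{e,f\}$ and~$s=p'$.
It follows that every vertex sees at most two main ports, and it sees two only if it is an inner vertex of a segment joining them.

Two leaves at the same hub are resolved only by themselves.
So~$S$ contains~$2+j$ leaves, where~$j$ is the number of hubs with both leaves in~$S$.
The leaves and ports adjacent to one hub share their profile, so at most one of them is unseen.
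A leaf outside~$S$ is unseen.
Hence at most~$j$ ports are unseen.
At most~$k-2-j$ landmarks lie on chains, and therefore
\[ 2(k-2)-j\le2(k-2-j). \]
This forces~$j=0$.
Thus all ports are seen, exactly~$k-2$ landmarks lie on chains, and they partition the main ports into pairs of consecutive ports.
The only such partition of~$b_0,a_0,\dots,b_r,a_r$ consists of the pairs~$\{b_i,a_i\}$.
So each~$P_i$ has exactly one landmark as an inner vertex; call its level~$D-z_i$.
Since~$e$ and~$f$ are seen, Lemma~\ref{lem:view} gives~$-1/2>z_0-1$ and~$D+1/2<z_r+1$.
That is, $z_0=0$ and~$z_r=D$.
\end{proof}

\begin{lemma}\label{lem:equiv}
A regular set~$S$ is resolving if and only if its timings form a packing.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:view}, the unseen vertices of a chain are the vertices of~$Q_i$, $i\in[1,r]$, whose level~$\tau$ satisfies~$z_{i-1}<\tau<z_i$.
They are central, have offset~$2+c_i$, and correspond to the cells~$(c_i,\tau)$ occupied by the $i$-th letter.
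The other unseen vertices are those of the base path and one leaf at each hub, and these have distinct profiles.
By Observation~\ref{obs:central}, the unseen vertices have pairwise distinct profiles if and only if the timings form a packing.
By Observation~\ref{obs:see}(ii), this is necessary for~$S$ to be resolving.

Now let the timings form a packing, and suppose that~$x\ne y$ are unresolved.
Neither is a landmark, so the two leaves in~$S$ show that they have the same profile.
Hence they are not both unseen.
By Observation~\ref{obs:see}(ii), some~$s_i$ sees both at the same distance.
They lie on opposite sides of~$s_i$ on its chain, say~$y$ on the side of~$b_i$ and~$x$ on the side of~$a_i$.

Words are nonempty and consecutive letters differ, so~$Q_i$, $P_i$, and~$Q_{i+1}$ have three different offsets.
By Observation~\ref{obs:central}, neither~$x$ nor~$y$ is central.
By symmetry we may assume that both have level at most zero.
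The vertices of~$P_i$ on the side of~$b_i$ have levels greater than~$D-z_i\ge0$.
So~$y$ lies in~$Q_i$, and its level is greater than~$z_i-1\ge-1$.

If~$i\ge1$, then~$y$ has level zero. Then~$s_{i-1}$ sees~$y$ but not~$x$, and so it resolves them.
If~$i=0$, then~$y=e$. Then~$x$ is adjacent to~$u$, so~$x=a_0$.
But~$d_F(s_0,e)=D+2$ and~$d_F(s_0,a_0)=D+1$.
Both cases are contradictory.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
The graph~$G$ is constructed in polynomial time.
The components of~$G-\{u,v\}$ are the chains, the four leaves, and the interior of the base path.
By Lemmata~\ref{lem:regular} and~\ref{lem:equiv}, $G$ has a resolving set of size at most~$k$ if and only if the words have a packing.
Now apply Lemma~\ref{lem:words}.
\end{proof}

\section{Dealing with One Hub}\label{sec:one}
We now prove the matching positive result, and then state the main theorem.

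\begin{proposition}\label{prop:easy}
Given a connected graph~$G$ with nonnegative vertex weights and a vertex~$v$ such that~$F=G-v$ is a forest, a resolving set of minimum weight can be computed in polynomial time.
\end{proposition}

Let~$H=\{v\}$ and call~$h(x):=d(v,x)$ the \emph{height} of~$x$.
With~$\varphi_s(x):=d_F(s,x)-h(s)$ we have the following counterpart of~\eqref{eq:threshold}:
\begin{equation}\label{eq:phi}
d(s,x)-h(s)=\min\{\varphi_s(x),\,h(x)\}.
\end{equation}
Moreover, $s$ sees~$x$ if and only if~$\varphi_s(x)<h(x)$.
A \emph{lower neighbor} of~$x$ is a neighbor of height~$h(x)-1$.
Since~$\varphi_s$ changes by one along each edge of the tree of~$s$, we obtain the following.

\begin{observation}\label{obs:up}
If~$s$ sees a lower neighbor of~$x$, then~$s$ sees~$x$.
\end{observation}

From now on, ``the $x$-$y$-path'' refers to~$F$.
A \emph{branch} at a vertex~$x$ of a tree~$T$ of~$F$ is a component of~$T-x$, and~$B(x,y)$ is the branch at~$x$ containing~$y$.
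If~$a\ne b$ and~$d_F(a,b)$ is finite and even, then the \emph{midpoint} of~$a$ and~$b$ is the middle vertex~$m$ of the $a$-$b$-path.
We then write~$B_a:=B(m,a)$ and~$B_b:=B(m,b)$.
We have~$\varphi_s(a)<\varphi_s(b)$ for~$s\in B_a$, the reverse inequality for~$s\in B_b$, and equality for all other~$s$.
Given a set~$S$ of landmarks and an edge~$\{x,y\}$ of~$F$, we say that~$y$ is \emph{behind}~$x$ if~$d(s,y)=d(s,x)+1$ for all~$s\in S$.
Two vertices behind the same vertex are unresolved.

\subsection{Unresolved pairs}
We first show that only five types of pairs have to be considered.

\begin{lemma}\label{lem:types}
Let~$S\neq\emptyset$ be a set that is not resolving.
Then there is an unresolved pair~$(a,b)$ with~$h(a)\le h(b)$ of one of the following types, where in Types~2 to~5 the pair has a midpoint~$m$.
\begin{enumerate}
\item The vertex~$a$ is unseen.
\item Both~$a$ and~$b$ are behind~$m$.
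\item We have~$h(a)=h(b)=1$, no landmark in~$B_a$ sees~$a$, and no landmark in~$B_b$ sees~$b$.
\item There is an unseen vertex~$r$ of height one such that~$b$ lies on the $r$-$m$-path and~$h(a)=h(b)=d_F(r,b)+1$.
\item We have~$\varphi_s(b)\le h(a)<h(b)$ for all~$s\in S$. The set~$S\cap B_b$ is nonempty, and each of its members satisfies~$\varphi_s(b)=h(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose an unresolved pair with~$h(a)\le h(b)$ and minimum~$h(a)+h(b)$. By~\eqref{eq:phi},
\begin{equation}\label{eq:unres}
\min\{\varphi_s(a),h(a)\}=\min\{\varphi_s(b),h(b)\}\qquad\text{for all }s\in S.
\end{equation}
Assume that the pair is not of Type~1.
By~\eqref{eq:unres}, every landmark~$s$ that sees~$a$ satisfies~$\varphi_s(a)=\varphi_s(b)<\infty$.
Hence the pair has a midpoint~$m$, and no landmark in~$B_a\cup B_b$ sees~$a$.

\emph{Case 1: $h(a)<h(b)$.}
By~\eqref{eq:unres}, every landmark~$s$ sees~$b$ and satisfies~$\varphi_s(b)=\min\{\varphi_s(a),h(a)\}$.
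This is impossible for~$s\in B_a$, and for~$s\in B_b$ it means~$\varphi_s(b)=h(a)$.
So the pair is of Type~5 if~$B_b$ contains a landmark.
Otherwise, for every landmark~$s$ the $s$-$a$-path and the $s$-$b$-path pass through~$m$, and both have length~$d(s,b)=d(s,a)$.
Then the neighbors of~$m$ in~$B_a$ and in~$B_b$ form a pair of Type~2.

\emph{Case 2: $h(a)=h(b)$.}
Now~$a$ and~$b$ are seen by the same landmarks, and their roles are symmetric.
If their height is one, then the pair is of Type~3.
Otherwise, choose lower neighbors~$a'$ of~$a$ and~$b'$ of~$b$. Both lie in~$F$.

Suppose that~$a'=b'=m$.
A landmark~$s$ that sees~$a$ lies outside~$B_a$, so~$d(s,a)=d_F(s,m)+1$.
Any other landmark has~$d(s,a)=h(s)+h(m)+1$.
In both cases~$d(s,a)\ge d(s,m)+1$.
The same holds for~$b$, so the pair is of Type~2.

Suppose that~$d_F(m,a')=d_F(m,b')>0$.
A landmark~$s\in B_a$ does not see~$a'$ by Observation~\ref{obs:up}.
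It does not see~$b'$ either, as~$\varphi_s(b')>\varphi_s(a')$.
The same holds for landmarks in~$B_b$, and all other landmarks have~$\varphi_s(a')=\varphi_s(b')$.
So~$a'$ and~$b'$ are unresolved, contrary to the choice of the pair.

In the remaining case we may assume that~$a'$ is closer to~$m$ than~$a$, and that~$b'$ is farther from~$m$ than~$b$.
Extend~$b,b'$ to a shortest path from~$b$ to~$v$ in~$G$, and let~$r$ be its vertex of height one.
Up to~$r$ this path runs in a tree and starts by moving away from~$m$.
Hence~$b$ lies on the $r$-$m$-path and~$h(b)=d_F(r,b)+1$.
Suppose that a landmark~$s$ sees~$r$.
By Observation~\ref{obs:up} it sees~$b$, so it lies outside~$B_a\cup B_b$. Then
\[ h(s)\le d_F(s,a')+h(a')=d_F(s,b)+h(b)-2=d_F(s,r)-1. \]
This means~$\varphi_s(r)\ge1=h(r)$, a contradiction.
So~$r$ is unseen and the pair is of Type~4.
\end{proof}

\subsection{Frames and labelings}
The algorithm guesses the unseen vertices and two landmarks that determine~$\max_{s\in S}\varphi_s$.
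A \emph{point} of a tree is a vertex or the middle of an edge.
Distances in~$F$, the functions~$\varphi_s$, and branches extend to points in the natural way.
For each vertex~$t$ we fix one shortest path from~$v$ to~$t$ in~$G$.

\begin{definition}
A \emph{frame} consists of the vertex set~$U$ of one of the fixed paths and two vertices~$p,q$ of~$G$, possibly equal.
If~$p$ and~$q$ lie in a common tree~$T$ of~$F$, then the frame is \emph{centered}.
In this case it also includes a point~$c$ of the $p$-$q$-path with~$\varphi_p(c)=\varphi_q(c)$ and a vertex~$y^*$ of~$T$.
\end{definition}

Since~$p$ and~$q$ determine~$c$, there are~$O(n^4)$ frames.
Fix one and let~$\Phi:=\max\{\varphi_p,\varphi_q\}$.
If the frame is not centered, then~$\Phi$ is infinite everywhere, and we call all vertices \emph{admissible}.
If it is centered, then~$\Phi$ is infinite outside~$T$, and~$\Phi(x)=\Phi(c)+d_F(c,x)$ for~$x$ in~$T$.
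In this case~$s$ is \emph{admissible} if it lies in~$T$ and~$\varphi_s(c)\le\Phi(c)$.
In both cases, $p$ and~$q$ are admissible, and~$\varphi_s\le\Phi$ holds everywhere for each admissible~$s$.

In a centered frame, let~$C(x)$ be the branch at~$c$ containing~$x$, with~$C(c):=\emptyset$.
For admissible~$s$ and~$x$ in~$T$ we then have
\begin{equation}\label{eq:strict}
\varphi_s(x)<\Phi(x)\quad\Longleftrightarrow\quad\varphi_s(c)<\Phi(c)\ \text{ or }\ s\in C(x).
\end{equation}

Two families of pairs will cover Types~4 and~5. They depend only on the frame.
Let~$(a,b)$ have a midpoint~$m$.
\begin{itemize}
\item The pair is \emph{flat} if~$a\notin U$, the set~$U$ has a vertex~$r$ of height one, $b$ lies on the $r$-$m$-path, and~$h(a)=h(b)=d_F(r,b)+1$.
\item The pair is \emph{steep} if the frame is centered, $\Phi(b)=h(a)<h(b)$, the vertex~$m$ is not on the $c$-$b$-path, and~$C(b)\in\{\emptyset,C(m),C(y^*)\}$.
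\end{itemize}

\begin{definition}
A \emph{labeling} assigns to each vertex~$x$ of~$F$ a triple~$(R_x,A_x,y_x)$.
Here~$R_x$ is a set of at most~$21$ admissible vertices of the tree of~$x$, the set~$A_x$ consists of neighbors of~$v$ with pairwise different distances to~$x$ in~$G$, and~$y_x$ is a vertex of~$F$.
The labeling is \emph{valid} if the following holds, where~$x$ ranges over the vertices of~$F$ and~$y$ over the neighbors of~$x$ in~$F$.
\begin{enumerate}
\item[(C0)] We have~$R_x\cap B(x,y)\subseteq R_y$.
\item[(C1)] If~$x\notin U$, then a member of~$R_x$ sees~$x$. For every~$x$ and every~$a\in U\setminus\{x\}$, a member of~$R_x\cup\{p,q\}$ resolves~$a$ and~$x$.
\item[(C2)] If~$y\ne y_x$, then some~$s\in R_y\cup\{p,q\}$ has~$d(s,y)\le d(s,x)$. If the frame is centered and~$x=c$, then~$y_x=y^*$.
\item[(C3)] If~$h(x)=1$, then~$x\in A_x$. Every~$a\in A_x\setminus A_y$ outside~$B(x,y)$ is seen by a member of~$R_x\setminus B(x,y)$.
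\item[(C4)] Every flat pair~$(a,b)$ is resolved by a member of~$R_a$.
\item[(C5)] Every steep pair~$(a,b)$ with midpoint~$m$ is resolved by a member of~$R_m\cup R_{m'}$, where~$m'$ is the neighbor of~$m$ in~$B_a$.
\end{enumerate}
The \emph{solution} of the labeling is~$\{p,q\}\cup\{x\mid x\in R_x\}$.
\end{definition}

A neighbor of~$v$ has distance~$h(x)-1$, $h(x)$, or~$h(x)+1$ from~$x$, so~$|A_x|\le3$.

\begin{lemma}\label{lem:sound}
The solution~$S$ of a valid labeling is a resolving set.
\end{lemma}
\begin{proof}
Applying (C0) along the path from~$x$ to a vertex~$s\in R_x$ gives~$s\in R_s$.
Thus~$R_x\subseteq S$ for all~$x$.
All landmarks are admissible, and by~(C1) all unseen vertices lie in~$U$.
Suppose that~$S$ is not resolving, and take~$(a,b)$ from Lemma~\ref{lem:types}.
We have~$b\neq v$, so (C1) for~$x=b$ shows that~$a\notin U$.
This excludes Type~1.

For Type~2, one of~$a$ and~$b$ differs from~$y_m$, and by~(C2) it is not behind~$m$.

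For Type~3, we have~$a\in A_a$.
If~$a\in A_x\setminus A_y$ for a step from~$x$ to~$y$ on the path from~$a$ to~$m$, then (C3) yields a landmark in~$B_a$ that sees~$a$.
There is none, so~$a\in A_m$. Likewise~$b\in A_m$.
This is impossible, since~$d(m,a)=\min\{d_F(m,a),h(m)+1\}=d(m,b)$.

A pair of Type~4 has~$r\in U$. So it is flat, which contradicts~(C4).

For Type~5, all landmarks lie in the tree of~$b$.
So the frame is centered and~$\Phi(b)=\max_{s\in S}\varphi_s(b)=h(a)$.
Any~$s\in S\cap B_b$ gives
\[ \Phi(b)=\varphi_s(b)<\varphi_s(m)+d_F(m,b)\le\Phi(m)+d_F(m,b), \]
so~$m$ is not on the $c$-$b$-path.
Suppose that~$C(b)\notin\{\emptyset,C(m)\}$.
Then~$C(b)$ avoids~$m$ and is contained in~$B_b$, so by~\eqref{eq:strict} it contains no landmark.
In particular~$c$ is a vertex, as otherwise~$C(b)$ would contain~$p$ or~$q$.
Every landmark sees~$b$ along a path through~$c$.
Hence the neighbor of~$c$ in~$C(b)$ is behind~$c$, and by~(C2) it equals~$y^*$.
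Thus the pair is steep in every case, which contradicts~(C5).
\end{proof}

\subsection{Small labels suffice}
For the converse, fix a resolving set~$S$.

\begin{lemma}\label{lem:frame}
There is a frame in which~$U$ is the set of unseen vertices, $p,q\in S$, and all landmarks are admissible. If it is centered, then~$y^*$ can be chosen freely.
\end{lemma}
\begin{proof}
The unseen vertices include~$v$ and have distinct heights by Observation~\ref{obs:see}(ii).
Let~$t$ be the highest one.
By Observation~\ref{obs:up}, all vertices of the fixed path from~$v$ to~$t$ are unseen.
They use all heights up to~$h(t)$, so no other vertex is unseen.

If~$S$ is not contained in one tree of~$F$, then choose~$p,q\in S$ that do not lie in a common tree (take~$p=q=v$ if~$v\in S$).
Otherwise, regard the edges of the tree containing~$S$ as unit intervals, and let~$c$ minimize~$\max_{s\in S}\varphi_s$ on this tree.
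If all landmarks attaining the maximum at~$c$ lay in one branch at~$c$, then moving slightly into that branch would decrease the maximum.
So~$c$ lies on the path between two such landmarks~$p$ and~$q$, possibly with~$p=q=c$.
Finally, $2d_F(p,c)=d_F(p,q)+h(p)-h(q)$ is an integer, so~$c$ is a point.
\end{proof}

We use this frame from now on.
Let~$S'\subseteq S$ and let~$x$ be a vertex of~$F$.
The \emph{best} member of~$S'$ for~$x$ is the one that minimizes~$\varphi_s(x)$ among those in the tree of~$x$, with ties broken by a fixed order of~$S$.
A \emph{leader} of~$S'$ at~$x$ is a landmark that is best for~$x$ after removing from~$S'$ the members of at most two branches at~$x$.

\begin{lemma}\label{lem:leaders}
Let~$S'\subseteq S$ and let~$x$ be a vertex of~$F$.
\begin{enumerate}
\item[(i)] If~$s$ is best in~$S'$ for~$x$, then it is best in~$S'$ for every vertex of the $x$-$s$-path.
\item[(ii)] There are at most three leaders of~$S'$ at~$x$.
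\item[(iii)] For a neighbor~$y$ of~$x$ in~$F$, the best member of~$S'\cap B(x,y)$ for~$x$ is a leader of~$S'$ at~$y$. A leader~$s$ of~$S'$ at~$x$ is a leader of~$S'$ at every vertex of the $x$-$s$-path.
\end{enumerate}
The same holds if ``best'' means ``first in a fixed linear order~$\prec$''. We then speak of \emph{$\prec$-leaders}.
\end{lemma}
\begin{proof}
A step towards~$s$ decreases~$\varphi_s$ by one and decreases no~$\varphi_{s'}$ by more. This gives~(i), which is trivial for a fixed order.
For~(ii), partition the tree into~$\{x\}$ and the branches at~$x$, and sort the parts that meet~$S'$ by their best members.
A leader is the best member of one of the first three parts.
The first claim of~(iii) follows from~(i), because~$B(x,y)$ is the tree without the branch~$B(y,x)$.
The second follows by induction, because a leader other than~$x$ is best in its own branch.
\end{proof}

Flat pairs need a few landmarks besides the leaders of~$S$.

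\newcommand{\flatstatement}{There are sets~$L_x\subseteq S$ of size at most six, one for each vertex~$x$ of~$F$, with the following property.
Every flat pair~$(a,b)$ is resolved by a landmark~$s$ in the tree of~$a$ such that, for each vertex~$x$ of the $a$-$s$-path, $s$ is a leader of~$S$ at~$x$ or belongs to~$L_x$.}
\begin{lemma}\label{lem:flat}
\flatstatement
\end{lemma}
The proof is given in Appendix~\ref{app:flat}.
Its main point is that the best landmark for~$a$ either resolves the pair or determines its midpoint.

\begin{lemma}\label{lem:complete}
For every resolving set~$S$, some frame has a valid labeling whose solution is contained in~$S$.
\end{lemma}
\begin{proof}
Take the frame of Lemma~\ref{lem:frame}.
At most one vertex is behind any vertex~$x$. Let~$y_x$ be this vertex, or~$x$ if there is none.
If the frame is centered and~$c$ is a vertex, then set~$y^*:=y_c$.

Let~$A_x$ consist of the neighbors~$a$ of~$v$ such that, for every landmark~$s$ that sees~$a$, the $s$-$a$-path contains~$x$.
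For~$a\in A_x$ and every~$s\in S$ we have~$d(s,a)=\min\{d(s,x)+d(x,a),\,h(s)+1\}$.
Since~$S$ is resolving, the members of~$A_x$ have different distances to~$x$.
Also, $x\in A_x$ if~$h(x)=1$.

Each remaining requirement in (C1) to (C5) asks for a suitable landmark.
We either serve it by~$p$ or~$q$ where this is permitted, or we \emph{send} a landmark~$s$ to a vertex~$z$ of its tree.
The latter means adding~$s$ to~$R_x$ for all~$x$ on the $z$-$s$-path.
We start with empty sets~$R_x$, so (C0) holds and the solution is contained in~$S$.

\emph{Condition (C1).}
Send to~$x$ the best landmark for~$x$, if it exists. It sees~$x$ if~$x\notin U$.
A landmark~$s$ resolves~$a\in U$ and~$x$ if and only if~$\min\{\varphi_s(x),h(x)\}\ne h(a)$.
The left side is monotone in~$\varphi_s(x)$.
So the pair is resolved by the landmarks minimizing~$\varphi_s(x)$ or by those maximizing it.
The maximum is attained by~$p$ or~$q$.
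The minimum is attained by the best landmark for~$x$, or by~$p$ if all values are infinite.

\emph{Condition (C2).}
If~$y\ne y_x$, then any landmark minimizing~$\delta(s):=d(s,y)-d(s,x)$ is suitable.
With~$\xi:=\varphi_s(y)$, Equation~\eqref{eq:phi} gives
\[ \delta(s)=\begin{cases}
\min\{\xi,h(y)\}-\min\{\xi+1,h(x)\}&\text{if }s\in B(x,y),\\
\min\{\xi,h(y)\}-\min\{\xi-1,h(x)\}&\text{otherwise.}\end{cases} \]
As~$|h(x)-h(y)|\le1$, the first expression is nondecreasing in~$\xi$ and the second is nonincreasing.
Both equal~$h(y)-h(x)$ for large~$\xi$.
So if~$S\cap B(x,y)\ne\emptyset$, then its best member for~$y$ minimizes~$\delta$.
This is a leader of~$S$ at~$y$, and we send it to~$y$.
Otherwise~$p$ or~$q$ minimizes~$\delta$.

\emph{Condition (C3).}
Let~$a\in A_x\setminus A_y$ lie outside~$B(x,y)$.
Some landmark sees~$a$ along a path that contains~$x$ but not~$y$.
It lies neither in~$B(x,y)$ nor, if~$a\ne x$, in~$B(x,a)$.
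All landmarks~$s$ outside these branches have~$\varphi_s(a)=\varphi_s(x)+d_F(x,a)$, so the best of them for~$x$ also sees~$a$.
This is a leader of~$S$ at~$x$, and we send it to~$x$.

\emph{Condition (C4).}
Send to~$a$ the landmark provided by Lemma~\ref{lem:flat}.

\emph{Condition (C5).}
Let~$S^0:=\{s\in S\mid\varphi_s(c)<\Phi(c)\}$, and for~$x$ in~$T$ let
\[ \mathcal S_x:=\{S^0,\ S\cap C(y^*),\ S\cap C(x)\}. \]
Let~$(a,b)$ be steep.
Every landmark~$s$ has~$\varphi_s(b)\le\Phi(b)=h(a)<h(b)$.
So~$s$ resolves the pair if and only if~$\min\{\varphi_s(a),h(a)\}\ne\varphi_s(b)$.
This holds exactly if~$s\in B_a$, or if~$s\in B_b$ and~$\varphi_s(b)<\Phi(b)$.

If~$S\cap B_a\ne\emptyset$, then send to~$m'$ the best member of this set for~$m'$, which is a leader of~$S$ at~$m'$.
Otherwise, by~\eqref{eq:strict} and the condition on~$C(b)$, there is a set~$S'\in\mathcal S_m$ such that~$S'\cap B_b$ is nonempty and all its members resolve the pair.
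Send to~$m$ the best member~$s$ of~$S'\cap B_b$ for~$m$.
Since~$m$ is not on the $c$-$b$-path, $B_b$ is the branch at~$m$ in the direction of~$c$.
This branch depends only on~$m$, so at most three landmarks are sent to~$m$ in this way.
At every other vertex~$x$ of the $m$-$s$-path, $s$ is a leader of~$S'$ by Lemma~\ref{lem:leaders}(iii).
Moreover~$S'\in\mathcal S_x$, because for~$S'=S\cap C(m)$ the path stays in~$C(m)$.

It remains to count.
By Lemma~\ref{lem:leaders}, the set~$R_x$ consists of at most three leaders of~$S$, six members of~$L_x$, nine leaders of sets in~$\mathcal S_x$, and three further landmarks sent to~$x$ as a midpoint.
Hence~$|R_x|\le21$.
\end{proof}

\subsection{Dynamic programming and summary}

\begin{proof}[Proof of Proposition~\ref{prop:easy}]
Compute all distances in~$G$ and in~$F$, and enumerate the~$O(n^4)$ frames.
In a fixed frame, each vertex has~$O(n^{25})$ possible labels.
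Each requirement in (C0) to (C5) involves the label of one vertex or the labels of two adjacent vertices of~$F$, and it can be tested in polynomial time.
Let a label of~$x$ cost the weight of~$x$ if~$x\in R_x\setminus\{p,q\}$, and zero otherwise.

Root each tree of~$F$ arbitrarily and process it from the leaves.
The value of a label of~$x$ is infinite if the label violates a requirement by itself.
Otherwise, it is the cost of the label plus, for each child of~$x$, the smallest value of a compatible label of that child.
This yields a valid labeling whose solution has minimum weight, if a valid labeling exists.
Return the lightest solution over all frames.
It is resolving by Lemma~\ref{lem:sound} and optimal by Lemma~\ref{lem:complete}.
\end{proof}

\begin{theorem}\label{thm:main}
\md{} is polynomial-time solvable on graphs of feedback vertex number at most one, even with nonnegative vertex weights.
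It is NP-complete on graphs that become a disjoint union of paths after deleting two vertices.
In particular, it is NP-complete on $2$-outerplanar graphs of feedback vertex number at most two and pathwidth at most three.
\end{theorem}
\begin{proof}
For the first statement, find a vertex~$v$ such that~$G-v$ is a forest by trying all vertices, and apply Proposition~\ref{prop:easy}.
The second follows from Proposition~\ref{prop:hard}, since resolving sets can be verified in polynomial time.

For the third, let~$G-\{u,v\}$ be a disjoint union of paths.
Adding~$u$ and~$v$ to all bags of a path decomposition of width at most one gives width at most three.
Now draw the paths one after another on a horizontal line, place~$u$ above and~$v$ below it, and draw all edges straight.
This drawing is planar and has~$u$ and~$v$ on the outer face.
Deleting the vertices of the outer face leaves a forest, so~$G$ is $2$-outerplanar.
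\end{proof}

\section{Conclusion}\label{sec:conclusion}
Using the thresholds on paths of degree-two vertices from the work of Bentert et al.~\cite{BDKNN18} as the variables of a reduction, we showed that two feedback vertices make \md{} NP-complete.
We complemented this with a polynomial-time algorithm for one feedback vertex.
That algorithm serves to classify the problem; its exponent is large, and finding a practical algorithm remains open.
For pathwidth, only the value two is now undecided.
The complexity with respect to bandwidth, also left open by Galby et al.~\cite{GKM23}, is not addressed by our reduction, since its hubs have unbounded degree.

\appendix
\section{Proof of Lemma~\ref{lem:flat}}\label{app:flat}
Recall that~$S$ is a resolving set and that~$U$ is its set of unseen vertices.

\medskip\noindent\textbf{Lemma~\ref{lem:flat}} (Restated)\textbf{.} {\itshape\flatstatement}

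\begin{proof}
We may assume that a flat pair exists.
All flat pairs lie in the tree containing the vertex~$r\in U$ of height one.
This tree contains a landmark, because the first vertex of a flat pair is seen.
We set~$L_x:=\emptyset$ outside this tree, and from now on consider only vertices and landmarks in it.
Root the tree at~$r$. Every vertex counts as its own ancestor and descendant.

A landmark~$s$ sees itself, and the vertices it sees form a subtree by Observation~\ref{obs:see}(i).
Let~$\tp(s)$ be the vertex of this subtree closest to~$r$. It is an ancestor of every vertex seen by~$s$.
Let~$\prec$ order the landmarks by increasing depth of~$\tp(s)$, with ties broken in a fixed way.
For a vertex~$x$, define the following whenever they exist:
\begin{itemize}
\item $\beta(x)$ is the best landmark for~$x$;
\item $\mu(x)$ is the deepest common ancestor of~$x$ and~$\beta(x)$;
\item $\gamma(x)$ is the best member of~$S\cap B(\mu(x),x)$ for~$x$, provided that~$\mu(x)\ne x$;
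\item $\omega(x)$ is the $\prec$-first \emph{candidate} for~$x$, where a candidate is a landmark~$s$ that is not a descendant of~$x$ and for which~$\tp(s)$ is an ancestor of~$x$.
\end{itemize}
Let~$L_x$ consist of~$\gamma(x)$, $\omega(x)$, $\omega(\mu(x))$, and the $\prec$-leaders of~$S$ at~$x$.
Then~$|L_x|\le6$.

Let~$(a,b)$ be a flat pair with midpoint~$m$.
Then~$b$ is a proper ancestor of~$m$, the vertex~$a$ is a proper descendant of~$m$, and~$B_b$ consists of the vertices that are not descendants of~$m$.
As~$a\notin U$, the landmark~$\beta(a)$ sees~$a$.
If it resolves the pair, then we are done by Lemma~\ref{lem:leaders}(i).
Otherwise, by Observation~\ref{obs:see}(ii), it lies outside~$B_a\cup B_b$.
So it is a descendant of~$m$, and the $a$-$\beta(a)$-path contains~$m$.
Lemma~\ref{lem:leaders}(i) gives
\begin{equation}\label{eq:mu}
\beta(x)=\beta(a)\quad\text{and}\quad\mu(x)=m\qquad\text{for all $x$ on the $a$-$m$-path.}
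\end{equation}
Since~$h(a)=h(b)$, Equation~\eqref{eq:phi} shows that a landmark resolves the pair if and only if it lies in~$B_a$ and sees~$a$, or lies in~$B_b$ and sees~$b$.
As~$S$ is resolving, one of the following cases applies.

\emph{Case 1: a landmark in~$B_a$ sees~$a$.}
By~\eqref{eq:mu}, $s:=\gamma(a)$ is the best member of~$S\cap B_a$ for~$a$.
So it sees~$a$ and resolves the pair.
Let~$x$ be on the $a$-$s$-path, which lies in~$B_a$.
By Lemma~\ref{lem:leaders}(i), $s$ is best in~$S\cap B_a$ for~$x$.
If~$x$ is an ancestor of~$a$, then~$s=\gamma(x)$ by~\eqref{eq:mu}.
Otherwise~$s$ is a descendant of~$x$.
All descendants of~$x$ lie in~$B_a$, so~$s$ is the best landmark among them for~$x$, and thus a leader of~$S$ at~$x$.

\emph{Case 2: a landmark~$s'\in B_b$ sees~$b$.}
Then~$\tp(s')$ is an ancestor of~$b$, so~$s'$ is a candidate for~$m$.
Let~$s:=\omega(m)$.
The vertex~$\tp(s)$ is an ancestor of~$m$ that is no deeper than~$\tp(s')$, so it lies on the $r$-$b$-path.
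Since~$h(b)=d_F(r,b)+1$, the height increases by one at each step of this path.
By Observation~\ref{obs:up}, $s$ sees~$b$. As~$s\in B_b$, it resolves the pair.

Let~$\ell\ne m$ be the deepest common ancestor of~$m$ and~$s$.
The vertex~$\tp(s)$ is an ancestor of both, and hence of~$\ell$.
The $a$-$s$-path climbs from~$a$ through~$m$ to~$\ell$ and then descends to~$s$.
We consider its three parts.

If~$x$ is on the $a$-$m$-path, then~$s=\omega(\mu(x))$ by~\eqref{eq:mu}.

If~$x$ lies strictly between~$m$ and~$\ell$, then~$s$ is a candidate for~$x$, and every candidate for~$x$ is a candidate for~$m$. So~$s=\omega(x)$.

Finally, suppose that some landmark~$s''\prec s$ is a descendant of~$\ell$ outside~$B(\ell,m)$.
Then~$\tp(s'')$ is an ancestor of~$s''$ that is no deeper than~$\ell$, so it is an ancestor of~$\ell$.
This makes~$s''$ a candidate for~$m$, contrary to the choice of~$s$.
Hence~$s$ is the $\prec$-first landmark after removing~$B(\ell,m)$ and, if~$\ell\neq r$, the branch~$B(\ell,r)$.
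So~$s$ is a $\prec$-leader at~$\ell$, and by Lemma~\ref{lem:leaders}(iii) at every vertex of the $\ell$-$s$-path.
\end{proof}

\end{document}
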